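# Onset, re-entrance and chirality reversal of point gaps in a non-Hermitian quasiperiodic Su-Schrieffer-Heeger model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work indicates that staggered gain and loss opens chiral point gaps in a Su-Schrieffer-Heeger chain with a real quasiperiodic potential. We prove that it does, for every irrational frequency. For equal unit hoppings there is a sharp threshold $\lambda_c<3/4$ for the potential. Above it, arbitrarily weak gain-loss opens point gaps, and below it all states stay extended. For strong dimerization or strong gain-loss we obtain the phase boundary and the sign of the winding number in closed form. We then prove three re-entrant processes. In two of them a fully topological phase becomes fully trivial before it returns, and in one of these it returns with the opposite chirality.

## I. INTRODUCTION

A quasiperiodic potential with an imaginary phase produces spectral loops together with localization [1]. The winding number of these loops is the slope of the Lyapunov exponent with respect to that phase [2,3]. Liang *et al.* [4] found numerically that a real potential suffices if staggered gain and loss is added to a Su-Schrieffer-Heeger (SSH) chain. For equal hoppings and the golden-mean frequency, they reported chiral pairs of point gaps, simultaneous topological and localization transitions, and five sequences of phases.

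Re-entrant localization has been seen numerically in several other chains [5–7]. The closest analytical result is due to Yildiz and Tanatar [8]. For weakly coupled Hermitian dimers, they proved that one third of the lower band delocalizes between two localized regimes. Point gaps require a further argument, because a non-Hermitian chain can localize without acquiring a winding number [9]. To our knowledge, neither the point gaps of Ref. [4] nor their re-entrance has been proved.

Three questions therefore remain. How much gain-loss is needed to open a point gap? Where are the transitions? What fixes the chirality?

Theorem 1 answers the first question at equal hoppings, for a potential of any strength. Theorems 2 and 3 answer the other two for strong dimerization or strong gain-loss. The resulting processes are listed in Table I. Cases II and III are new, since none of the five sequences in Ref. [4] returns to the trivial phase after reaching the fully topological one.

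**TABLE I.** Proven processes as the gain-loss strength $h>0$ grows. Here $C=|\cos\pi\alpha|$ and $S=|\sin\pi\alpha|$. The phases are defined in Sec. II.

| Case | Parameters | Process |
|---|---|---|
| I | $t_1=t_2=1$, $\alpha$ near $1/2$, $3/4\le\lambda\le5/6$ | point gaps → Tri. → Topo. |
| II | $t_2\ll t_1$, $\lambda=\nu t_2$, $\nu>1$ | Topo. → Tri. → Topo., with reversed chirality |
| III | $t_1\ll t_2$, $\lambda=\nu t_1$, $1<\nu<1/\max(C,S)$ | Tri. → Topo. → Tri. → Topo. |

Section II reduces the problem to one Lyapunov exponent of the dual chain. Section III establishes the transitions, Sec. IV determines the chirality, and Sec. V concludes.

## II. MODEL AND KEY OBSERVABLES

### A. Model

The Hamiltonian of Ref. [4], on the infinite chain, is

$$H=\sum_j\Big[(t_1a_j^\dagger b_j+t_2a_{j+1}^\dagger b_j+\mathrm{H.c.})+(V_j+ih)a_j^\dagger a_j+(V_j-ih)b_j^\dagger b_j\Big],\tag{1}$$

with $V_j=\lambda\cos(2\pi\alpha j+\theta)$. We take $t_1,t_2,\lambda>0$ and $\alpha$ irrational, and write $\Sigma$ for the spectrum. Angular brackets denote phase averages. The transfer matrix across one cell is

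$$A(\theta)=\frac1{t_1t_2}\begin{pmatrix}x^2+h^2-t_1^2&-t_2(x+ih)\\ t_2(x-ih)&-t_2^2\end{pmatrix},\qquad x=E-\lambda\cos\theta .\tag{2}$$

Let $A_n$ be the product over $n$ cells, and define

$$L(E,y)=\lim_{n\to\infty}n^{-1}\langle\ln\|A_n(\theta-iy)\|\rangle .$$

We call $E\in\Sigma$ *localized* if $L(E,0)>0$, and *extended* if $L(E,y)=0$ for all small $|y|$.

Let $H_q$ be a ring of $q$ cells, with $\alpha$ replaced by a convergent $p/q$. For $E\notin\Sigma$ the winding number is [1]

$$\omega(E)=\lim_{q\to\infty}\frac1{2\pi i}\int_0^{2\pi/q}d\theta\,\partial_\theta\ln\det(H_q-E).$$

A *point gap* is a component of $\mathbb C\setminus\Sigma$ with $\omega\ne0$. The chain is trivial (Tri.) if all of $\Sigma$ is extended and there is no point gap. It is fully topological (Topo.) if all of $\Sigma$ is localized and a point gap exists.

We use four known facts.

**(F1)** $\Sigma$ is independent of $\theta$, and $E\notin\Sigma$ if and only if $A$ is uniformly hyperbolic [10,11]. The usual proof applies to alternating hoppings. Hyperbolicity gives an exponentially decaying Green function, and its failure gives a bounded solution at some phase.

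**(F2)** If $L(E,y_0)>0$, uniform hyperbolicity at $y_0$ is equivalent to $L(E,\cdot)$ being affine near $y_0$ [12].

**(F3)** The Lyapunov exponents of an analytic one-frequency matrix product, invertible or not, are jointly continuous in the matrix and the frequency at every irrational frequency [13, Theorem 1.5].

**(F4)** A product is *dominated* if it strictly preserves a cone field around one direction. Examples are uniformly hyperbolic $2\times2$ products, strictly positive matrices, and constant matrices with one simple eigenvalue of largest modulus. Domination persists under small changes of the matrix and the frequency. The top exponent is then locally the real part of a holomorphic function of any holomorphic parameters [13,14].

### B. Dual chain

At $\lambda=0$ the Bloch Hamiltonian is $H_0(k)=(t_1+t_2\cos k)\sigma_x+t_2\sin k\,\sigma_y+ih\sigma_z$. Conjugation by $(\sigma_y-\sigma_z)/\sqrt2$ turns $-H_0$ into the real matrix

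$$W(k)=\begin{pmatrix}t_2\sin k&t_1+t_2\cos k+h\\ t_1+t_2\cos k-h&-t_2\sin k\end{pmatrix}.\tag{3}$$

With $k_n=k-2\pi\alpha n$, the dual chain is

$$\tfrac\lambda2(\phi_{n+1}+\phi_{n-1})=[E+W(k_n)]\phi_n .\tag{4}$$

Its $4\times4$ transfer matrix $T$ has exponents $\gamma_1\ge\dots\ge\gamma_4$, whose sum is zero. Put $c=\ln[\lambda^2/(4t_1t_2)]$.

The next proposition adapts the multiplicative Jensen formula of Ref. [10] and the winding formula of Refs. [2,3] to this two-band chain.

**Proposition 1.** *For all $E$ and $y$,*

$$L(E,y)=c-2y+\sum_{i=1}^4\max(y,\gamma_i).\tag{5}$$

*For $E\notin\Sigma$ no $\gamma_i$ vanishes, and $\omega(E)=\#\{i:\gamma_i<0\}-2$.*

*Proof.* Impose $\psi_{j+q}=e^{iqk}\psi_j$ on the ring, shift $\theta\to\theta-iy$, and put $z=e^{y+i\theta}$. Expanding in the waves $e^{ik_nj}$ gives Eq. (4) with $\phi_{n+q}=z^q\phi_n$. The determinant formula for block tridiagonal rings [15], applied in both bases, gives

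$$|\det(E-H_q)|=(t_1t_2)^q\,|\mathrm{tr}A_q-2\cos qk|=\Big(\frac{\lambda}{2|z|}\Big)^{2q}|\det[z^q-T_q(k)]| .\tag{6}$$

Average $q^{-1}$ times the logarithm over $\theta$ and $k$. By (F3), the middle expression tends to $\ln(t_1t_2)+L(E,y)$. By Jensen's formula, the last one gives

$$\ln(\lambda^2/4)-2y+\sum_i\langle\max(y,\gamma_i(k))\rangle,$$

where $e^{q\gamma_i(k)}$ are the ordered moduli of the eigenvalues of $T_q(k)$.

Each partial sum $\gamma_1(k)+\dots+\gamma_m(k)$ exceeds its irrational value by at most $o(1)$, uniformly in $k$ [13, Lemma 5.1]. Its mean converges to that value by (F3). It therefore converges in $L^1$, which proves Eq. (5).

For $E\notin\Sigma$, (F1) and (F2) show that $L$ has no kink at $y=0$, so no $\gamma_i$ vanishes. By (F4), $\mathrm{tr}A_q$ is exponentially large, uniformly in $\theta$ and small $y$. Thus at $k=0$ the average $q^{-1}\langle\ln|\det(E-H_q)|\rangle$ is affine in $y$ and converges to $\ln(t_1t_2)+L$. Its slope is the winding number of the ring, so $\omega=\partial_yL(E,0)$. ∎

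The last step also shows that the ring eigenvalues accumulate only on $\Sigma$.

Our main observable is

$$u(E)=\min_y[L(E,y)-y]=c+\gamma_1=\ln\frac{\lambda}{2t_1t_2}+\Lambda(E).\tag{7}$$

Here $\Lambda$ is the top exponent of the rescaled dual recursion

$$\xi_{n+1}=[E+W(k_n)]\xi_n-\tfrac{\lambda^2}4\xi_{n-1}.\tag{8}$$

Reference [8] uses the same intercept of $L$ for a Hermitian chain.

Reflection, a sign change on one sublattice, and complex conjugation give, respectively,

$$L(E,y;h)=L(E,-y;-h)=L(-E,y;-h)=L(\bar E,-y;-h).$$

Hence $u(\bar E)=u(E)$ and $u(-E;h)=u(E;-h)=c-\gamma_4(E)$. The nonreciprocity of the dual chain,

$$K(E)=u(E)-u(-E)=\gamma_1+\gamma_4,$$

is odd in $h$ and vanishes on the imaginary axis.

**Proposition 2.**

(a) *On $\Sigma$, $L(E,0)=\max\{0,u(E),u(-E)\}$. If both $u(\pm E)$ are negative, $E$ is extended.*

(b) *In a point gap, $\omega=\mathrm{sgn}K=\pm1$ and $\omega(-E)=-\omega(E)$. The boundary of every point gap contains localized energies.*

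(c) *Let $O=\{E:u(E)>0,\ K(E)>0\}$. Then $u$ is harmonic near $\Sigma\cap O$. If a component of $O$ is not contained in $\Sigma$, every point of $\Sigma$ in it lies on the boundary of a point gap with $\omega=1$.*

*Proof.* (a) We always have $L(E,0)\ge u(\pm E)\ge c$. If $E\in\Sigma$ and $L(E,0)>0$, some $\gamma_i$ vanishes by (F1) and (F2). Then at most one exponent is positive or at most one is negative. Equation (5) gives $L(E,0)=c+\max(\gamma_1,-\gamma_4)$.

If both $u(\pm E)$ are negative, then $L(E,0)=0$. The branches of Eq. (5) with nonzero slope have intercepts $u(\pm E)$ or $c$, so they are negative near $y=0$. Thus $E$ is extended.

(b) The exponents sum to zero, so one, two or three of them are negative. If three are negative, $K=-\gamma_2-\gamma_3>0$. The case of one is analogous, and $\omega(-E)=-\omega(E)$ follows from $L(-E,y)=L(E,-y)$.

A point gap avoids the imaginary axis, so it is bounded. On it $L(E,0)$ is positive and harmonic. By the maximum principle, $L$ is positive somewhere on the boundary.

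(c) Let $E_0\in\Sigma\cap O$. Some exponent vanishes, while $\gamma_1>0$ and $\gamma_2+\gamma_3<0$. Hence $\gamma_1>\gamma_2=0>\gamma_3$. On the two sides of $y=0$, $L$ is positive and equals $c+\gamma_1+\gamma_2$ or $c+\gamma_1+y$. By (F2) and (F4), both $\gamma_1$ and $\gamma_2$ are harmonic near $E_0$.

Near $E_0$ we then have $\Sigma=\{\gamma_2=0\}$, and $\omega=1$ where $\gamma_2<0$. So $E_0$ borders a point gap unless $\gamma_2$ vanishes identically near it. By the identity theorem, the points of the latter kind form an open and closed subset of $O$. ∎

## III. THE TOPOLOGICAL AND LOCALIZATION PROPERTIES

### A. Weak gain-loss

**Theorem 1.** *Let $\alpha$ be any irrational number.*

(a) *Suppose that $t_1\ge t_2$ and that the Hermitian chain has a localized energy above $\lambda+t_2$. Then point gaps with $\omega=1$ and $\omega=-1$ exist for every sufficiently small $h>0$.*

(b) *For $t_1=t_2=1$ there is a threshold $\lambda_c(\alpha)\in[\sqrt6-2,\,3/4)$ with the following property. If $\lambda>\lambda_c$, localized energies and point gaps exist for all sufficiently small $h>0$. If $\lambda<\lambda_c$, the chain is Tri. for all sufficiently small $h\ge0$.*

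The proof rests on a positivity property of the dual chain. Choose $g,g'>0$ with $gg'=\lambda^2/4$. In the variables $(\xi_n,\ \xi_n-g\xi_{n-1})$, Eq. (8) has the transfer matrix

$$\begin{pmatrix}N+g&g'\\N&g'\end{pmatrix},\qquad N=E+W(k_n)-g-g'.\tag{9}$$

At $h=0$ and $t_1\ge t_2$, the off-diagonal entries $t_1+t_2\cos k$ of $N$ are nonnegative. We will use that the top exponent of nonnegative matrices is monotone in their entries.

*Proof of (a).* Take $h=0$, $g=g'=\lambda/2$ and real $E>\lambda+t_2$. All four blocks in Eq. (9) have positive diagonals, and $t_1+t_2\cos k_n$ cannot vanish at two consecutive steps. Every product of three consecutive matrices is therefore strictly positive.

By (F4), $\Lambda$ is real analytic near $(E,h=0)$. In particular, $\kappa(E)=\partial_h\Lambda(E;0)$ is analytic on the whole interval $(\lambda+t_2,\infty)$. Section IV A shows that

$$\kappa(E)=\frac{t_2^2\cot\pi\alpha}{2t_1E^2}+O(E^{-3}),\qquad E\to\infty.\tag{10}$$

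Hence the zeros of $\kappa$ are isolated.

The Hermitian spectrum has no isolated points [16]. It therefore contains some $E_1>\lambda+t_2$ with $u(E_1)>0$ and $\kappa(E_1)\ne0$. The ratio $K/h$ is continuous near $(E_1,0)$, where it equals $2\kappa(E_1)$. So there is a fixed disc $B$, centered at $E_1$ or $-E_1$, that lies in $O$ for all small $h>0$.

The disc is not contained in $\Sigma$, because $|\mathrm{Im}E|\le h$ on $\Sigma$. Suppose it missed $\Sigma$ along a sequence $h\to0$. Then $L(E,0)$ would be harmonic on $B$ along that sequence, and also at $h=0$ by (F3). This contradicts the Thouless formula, since the Hermitian density of states charges $B$ [16]. Thus $B$ meets $\Sigma$, and Proposition 2(b,c) applies. ∎

*Proof of (b).* Work at $h=0$, where $u$ is even in $E$. Let $E_+(\lambda)=\max\Sigma$ and $f(\lambda)=u(E_+)$. Let $\Lambda_0(x)$ be the top exponent of the nonnegative matrices $x+W(k_n)$, for $x\ge1$.

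*Step 1: $f>0$ for $\lambda\ge3/4$.* By Cauchy-Schwarz, a nonnegative matrix $M$ multiplies the product of the two components of a positive vector by at least $(\sqrt{M_{11}M_{22}}+\sqrt{M_{12}M_{21}})^2$. Pairing $k$ with $k+\pi$ then gives

$$\begin{aligned}\Lambda_0(x)&\ge\big\langle\ln\big(\sqrt{x^2-\sin^2k}+1+\cos k\big)\big\rangle\\&=\tfrac12\big\langle\ln\big(x^2+2\sqrt{x^2-\sin^2k}\big)\big\rangle\ge\ln\big(1+\sqrt{x^2-1}\big).\end{aligned}\tag{11}$$

A symmetric state on a cell with $V_j=\lambda$ has mean energy $\lambda+1$ and is not an eigenstate. Hence $E_+>\lambda+1$. Next use the trial states $1$ and $\sqrt2\cos(2\pi\alpha j+\theta)$, equal on both sublattices and cut off far away. Per site, their diagonal matrix elements are $2$ and $1+\cos2\pi\alpha\ge0$, and their coupling is $\lambda/\sqrt2$. Hence also $E_+\ge1+\sqrt{1+\lambda^2/2}$.

At $E=E_+$, choose $g\ge g'$ with $g+g'=E_+-1$. Then $N=1+W$ is nonnegative, and the upper left block of Eq. (9) gives $\Lambda(E_+)\ge\Lambda_0(1+g)$. The two bounds on $E_+$ imply $g\ge\lambda/2$ and, for $\lambda\le\sqrt2$,

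$$g\ge\tfrac12\Big(\sqrt{1+\lambda^2/2}+\sqrt{1-\lambda^2/2}\Big).$$

Thus $g>0.96$ for $\lambda\le1$, and $g>0.7$ for all $\lambda$. By Eq. (11),

$$\Lambda(E_+)\ge\begin{cases}\Lambda_0(1.96)>\ln2.68,&\lambda\le1,\\ \Lambda_0(1.7)>\ln2.37,&\lambda\ge1.\end{cases}\tag{12}$$

Since $f=\ln(\lambda/2)+\Lambda(E_+)$, it is positive for every $\lambda\ge3/4$.

*Step 2: $f$ has exactly one zero.* Fix $E\ge2$ and $\lambda_0\le3/4$. For $\lambda$ near $\lambda_0$, take $g=3\lambda_0/(4\lambda)$ and $g'=\lambda^3/(3\lambda_0)$, and multiply the matrix (9) by $\lambda$. Its top exponent becomes $u+\ln2$.

At $\lambda_0$, the diagonal entries of $N$ are at least $1/16$. Those of $\partial_\lambda(\lambda N)$ are at least $1-4\lambda_0^2/3\ge1/4$. Every nonzero entry of the rescaled matrix therefore has a logarithmic derivative bounded below by a positive constant. So $u(E)$ is strictly increasing in $\lambda\le3/4$.

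It is also nondecreasing in $E\ge2$. The function $E_+(\lambda)\ge2$ is convex and even, hence nondecreasing. Thus the continuous function $f$ is strictly increasing on $(0,3/4]$.

For positive solutions, dropping the last term of Eq. (8) gives $\Lambda(E_+)\le\ln(E_++2)\le\ln(4+\lambda)$. Hence $f\le0$ at $\lambda=\sqrt6-2$. Let $\lambda_c\in[\sqrt6-2,3/4)$ be the unique zero of $f$.

*Step 3: for $\lambda\le3/4$, the band edge localizes first.* We show that $\Lambda(E)\le\Lambda(E_+)$ for $0\le E\le E_+$.

- For $E\ge7/4$, this follows from Eq. (9) with $g=g'=\lambda/2$.
- For $1/4\le E\le7/4$, the entries of $E+W$ are bounded in modulus by those of $7/4+W$. Solutions are thus bounded componentwise by a positive solution of $\zeta_{n+1}=(\tfrac74+W)\zeta_n+\tfrac9{64}\zeta_{n-1}$. Since $\zeta_n\ge\tfrac34\zeta_{n-1}$, we get $\Lambda(E)\le\Lambda_0(31/16)\le\Lambda_0(1.96)$.
- For $E\le1/4$, we have $\|E+W\|\le9/4$, which gives $\Lambda(E)<\ln2.4$.

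Equation (12) completes the last two cases.

If $\lambda>\lambda_c$, then $E_+>\lambda+1$ is localized. Part (a) gives point gaps, and Proposition 2(b) gives localized energies. If $\lambda<\lambda_c$, then $u<0$ on $[-E_+,E_+]$. For small $h$ the spectrum lies within distance $h$ of this interval. By (F3) and Proposition 2, the chain is Tri. ∎

At weak gain-loss, the topological and localization thresholds therefore coincide exactly. Reference [4] locates this threshold numerically at about $0.75$. Theorem 1 shows that it lies below that value at every irrational frequency.

### B. Strong dimerization or strong gain-loss

Define

$$\Omega=\sqrt{t_1^2+t_2^2+h^2},\qquad \epsilon=\frac{\lambda}{\Omega}+\frac{t_1t_2}{\Omega^2},$$

and

$$R=\begin{cases}\sqrt{|t_1^2-h^2|},&t_1\ge t_2,\\ C\sqrt{t_2^2-h^2}+Sh,&t_1<t_2,\ h\le t_2,\\ \sqrt{h^2-C^2t_2^2},&t_1<t_2,\ h\ge t_2.\end{cases}\tag{13}$$

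**Theorem 2.** *For every irrational $\alpha$ and every $\delta>0$ there is $\epsilon_0>0$ such that, whenever $h>0$ and $\epsilon<\epsilon_0$:*

(a) *the chain is Tri. if $\lambda(R+\delta\Omega)\le t_1t_2$;*

(b) *the chain is Topo. if $\lambda(R-\delta\Omega)\ge t_1t_2$.*

The asymptotic phase boundary is thus $\lambda R=t_1t_2$.

*Proof.* Rescale so that $\Omega=1$. By compactness, it suffices to treat the late members of a convergent parameter sequence with $\epsilon\to0$. In the limit $\lambda=t_1t_2=0$, and $H$ is a sum of identical dimers. Hence $\Sigma$ and all point gaps shrink to $\pm E_*$, where $E_*^2=t_1^2+t_2^2-h^2$.

In this limit the dual recursion has constant coefficients. This is immediate for $t_2=0$. For $t_1=0$, the gauge transformation $\mathrm{diag}(1,e^{ik})$ turns $E-H_0(k)$, up to an overall phase, into

$$\begin{pmatrix}e^{-i\pi\alpha}&0\\0&e^{i\pi\alpha}\end{pmatrix}\begin{pmatrix}E-ih&-t_2\\-t_2&E+ih\end{pmatrix}.$$

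In both cases $\Lambda=\ln|\mu|$, where $\mu$ is the root of larger modulus of

$$\mu^2-2b\mu+E^2-E_*^2=0,\qquad b=\begin{cases}E,&t_2=0,\\E\cos\pi\alpha-h\sin\pi\alpha,&t_1=0.\end{cases}\tag{14}$$

At $E=\pm E_*$ we have $\mu=2b$, and the larger of the two values of $|b|$ is $R$. By (F3),

$$\max_\pm e^{u(\pm E)}=\frac{\lambda[R+o(1)]}{t_1t_2}\quad\text{uniformly on }\Sigma .$$

Proposition 2 now proves (a), and shows that all of $\Sigma$ is localized in (b).

In (b) we have $R\ge\delta$. By Theorem 3 below, a point gap exists as soon as $\Sigma$ has a point off the imaginary axis. This is clear if $E_*$ is real and nonzero. Otherwise $R^2=h^2-t_1^2-C^2t_2^2+o(1)$.

Let $\tau$ be the trace per site. Write $H^2=V^2+\{V,H_0\}+H_0^2$. After subtracting their means, the three terms have no cross terms under $\tau$, and one finds

$$\tau(H^4)-\tau(H^2)^2=\frac{\lambda^4}8-2\lambda^2(h^2-t_1^2-C^2t_2^2)+2t_1^2t_2^2 .$$

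Under the hypothesis of (b), this is at most $2\lambda^2[(R-\delta)^2-R^2+o(1)]<0$.

The left side is the limiting value of $\overline{E^4}-(\overline{E^2})^2$, where the bars denote averages over the ring eigenvalues. These eigenvalues accumulate only on $\Sigma$. If $\Sigma$ were purely imaginary, the limit would be the variance of a real quantity and could not be negative. ∎

For $t_1=t_2=1$, Theorem 2 shows that every fixed $\lambda>0$ ends in the Topo. phase as $h\to\infty$. For $\lambda\to0$ it places the transition at $h=[1+o(1)]/\lambda$. At bounded $h$ the chain is then Tri., because $u\to-\infty$ in Eq. (7).

### C. Case I: equal hoppings

**Corollary.** *Let $t_1=t_2=1$ and $3/4\le\lambda\le5/6$. For every irrational $\alpha$ sufficiently close to $1/2$, the chain has point gaps for all small $h>0$, is Tri. for $h$ near $1$, and is Topo. for all large $h$.*

*Proof.* Theorems 1 and 2 give the first and last statements. At $\alpha=1/2$ and $h=1$, Eq. (2) gives

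$$\mathrm{tr}A_2=w^2-2,\qquad w=E^2-1-\lambda^2\cos^2\theta .$$

The product is uniformly hyperbolic unless $E^2\in[-1,3+\lambda^2]$. By (F4), the spectrum at nearby parameters lies close to this set of energies.

The eigenvalues of $A_2$ are $\mu^{\pm2}$, where $\mu+\mu^{-1}=w$, and $|\mu|^2\le|w|^2+2$. Choose $y$ so that $\lambda^2e^{2y}/4=3$. On the set above, concavity of the logarithm gives

$$e^{2[L(E,y)-y]}\le\frac{\lambda^2}{12}\Big[\big(2+\tfrac{\lambda^2}2\big)^2+9+\frac{\lambda^8}{2304}+2\Big]<0.96 .$$

The exponent $L$ is an infimum of continuous functions of all parameters, including $\alpha$. It is therefore upper semicontinuous, and the strict bound persists nearby. Equation (7) gives $u(\pm E)<0$ on $\Sigma$, so the chain is Tri. ∎

### D. Case II: strong intracell bonds

Let $\lambda=\nu t_2$ with fixed $\nu>1$, and let $t_2/t_1\to0$. Then $\epsilon\to0$ uniformly in $h$. Theorem 2 gives Topo. → Tri. → Topo., with transitions at

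$$h/t_1=\sqrt{1-\nu^{-2}}\quad\text{and}\quad h/t_1=\sqrt{1+\nu^{-2}} .$$

Here and in Case III the meaning is as follows. Exclude any fixed neighborhoods of the transition values. Once the hopping ratio is small enough, the stated phases hold at every remaining $h>0$.

The trivial window surrounds the exceptional point $h=t_1$ of a dimer. The whole spectrum delocalizes there.

### E. Case III: strong intercell bonds

Let $\lambda=\nu t_1$ and $t_1/t_2\to0$. As $h$ grows, $R/t_2$ rises from $C$ to $1$, falls to $S$ at $h=t_2$, and then rises without bound. For $1<\nu<1/\max(C,S)$ it crosses $1/\nu$ three times. The process is Tri. → Topo. → Tri. → Topo., with transitions at

$$\frac h{t_2}=\frac S\nu-C\sqrt{1-\nu^{-2}},\qquad \frac S\nu+C\sqrt{1-\nu^{-2}},\qquad\sqrt{C^2+\nu^{-2}} .$$

At the golden mean, this process occurs for $1<\nu<1.07$.

## IV. CHIRAL TOPOLOGY

When $\omega=1$, Eq. (4) has three solutions that decay as $n\to+\infty$, for almost every $k$. The open boundary condition $\phi_0=0$ imposes only two constraints, so a skin mode survives on $n\ge1$. When $\omega=-1$, a skin mode survives on $n\le-1$ instead. By Proposition 2(b), the two always occur together, at $E$ and $-E$. This accounts for the paired modes of Ref. [4], which were identified there with the chiral skin effect of Ref. [17].

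It remains to compute $K$. Write

$$W=W_0+W_1(k),\qquad W_0=t_1\sigma_x+ih\sigma_y,\qquad W_1=t_2(\sigma_x\cos k+\sigma_z\sin k).$$

### A. Nonreciprocity at large energy

We prove Eq. (10) by two steps of averaging. Put $v=1/E$, and allow complex $h$ with $|h|\le t_1/2$. For small $v$, the equation

$$M(k)=1+vW(k)-\tfrac14v^2\lambda^2M(k+2\pi\alpha)^{-1}$$

is a contraction near the identity. Its solution is $M=1+vW-v^2\lambda^2/4+O(v^3)$. The relation $\xi_{n+1}=EM(k_n)\xi_n$ defines an invariant plane of Eq. (8). This plane carries the top exponent, since the remaining two exponents are $-\ln E+O(1)$.

Set $X=-\tfrac12W_1+\tfrac12\cot(\pi\alpha)\,\partial_kW_1$ and $X'(k)=X(k-2\pi\alpha)$. Then $X'-X=W_1$, and

$$(1+vX')^{-1}M(1+vX)=1+vW_0+v^2\big(W_1X+W_0X-X'W_0-\tfrac{\lambda^2}4\big)+O(v^3).$$

The term $W_0X-X'W_0$ is a trigonometric polynomial with zero mean. A further conjugation of order $v^2$ removes it. The term $W_1X=-\tfrac12t_2^2(1+i\sigma_y\cot\pi\alpha)$ is constant. Up to $O(v^3)$, we are left with a constant matrix whose top eigenvalue is

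$$1+v\sqrt{t_1^2-\big(h-\tfrac12vt_2^2\cot\pi\alpha\big)^2}-v^2\Big(\frac{t_2^2}2+\frac{\lambda^2}4\Big).$$

Its two eigenvalues differ in modulus by order $v$, and its eigenbasis is uniformly well conditioned. The remainder therefore preserves domination and changes the exponent by $O(v^3)$. This change is harmonic in $h$, so its derivative at $h=0$ is also $O(v^3)$. Differentiating the logarithm of the eigenvalue gives Eq. (10).

### B. Sign of the winding number

**Theorem 3.** *For every irrational $\alpha$ and every $\delta>0$ there is $\epsilon_0>0$ such that the following holds whenever $h>0$, $\epsilon<\epsilon_0$ and $R\ge\delta\Omega$. Every point gap has*

$$\omega(E)=\chi\,\mathrm{sgn}(\mathrm{Re}E),\qquad \chi=\begin{cases}+\mathrm{sgn}(\sin2\pi\alpha),&t_1>\max(t_2,h),\\-\mathrm{sgn}(\sin2\pi\alpha),&\text{otherwise}.\end{cases}$$

*Every localized energy off the imaginary axis lies on the boundary of a point gap. If also $h\le\max(t_1,t_2)-\delta\Omega$, point gaps exist if and only if localized energies do.*

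*Proof.* Use the compactness reduction and the notation of Eq. (14). We first show that, near each limiting point $E=\pm E_*$,

$$\mathrm{sgn}K=\chi\,\mathrm{sgn}(\mathrm{Re}E).\tag{15}$$

Recall that $K=\Lambda(E;h)-\Lambda(E;-h)$.

If the limit has $t_1=0$ and $0<h<t_2$, then $E$ is real and nonzero. Moreover $|b(h)|^2-|b(-h)|^2=-2Eh\sin2\pi\alpha$. Equation (15) follows by continuity.

At all other limits, $|b(h)|=|b(-h)|=R>0$. The top eigenvalue is simple, so $K$ is real analytic in all parameters nearby. It vanishes for $h=0$ and for $\mathrm{Re}E=0$. It also vanishes for $t_2=0$, where the dual eigenvalues depend only on $h^2$. Finally, it is even in $t_2$, by the shift $k\to k+\pi$. Hence

$$K=t_2^2\,h\,\mathrm{Re}E\;Q,$$

with $Q$ analytic. It suffices to evaluate $Q$ at the limit.

*Limits with $t_2=0$.* Put $\lambda=0$. Let $s$ be the root of $s^2=t_1^2-h^2$ that equals $E$ at the limiting point. Define

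$$\mu_\pm=E\pm s,\qquad P_\pm=\tfrac12(1\pm W_0/s),\qquad w_\pm=\tfrac12t_2(\sigma_x\mp i\sigma_z),$$

so that $W_1=\sum_\pm w_\pm e^{\pm ik}$. In the eigenbasis of $W_0$, the dominant direction is $(1,m(k))$ with

$$m=\sum_\pm\frac{(w_\pm)_{21}\,e^{\pm ik}}{\mu_+e^{\mp2\pi i\alpha}-\mu_-}+O(t_2^2).$$

Its multiplier is $\mu_++(W_1)_{11}+(W_1)_{12}m$. Averaging the logarithm gives

$$\Lambda=\mathrm{Re}\Big[\ln\mu_+-\frac{t_1^2t_2^2}{4s^2\mu_+^2}+\sum_\pm\frac{\mathrm{tr}(P_+w_\mp P_-w_\pm)}{\mu_+(\mu_+e^{\mp2\pi i\alpha}-\mu_-)}\Big]+O(t_2^3).$$

The only part of the trace that is odd in $h$ is $\mathrm{tr}(W_0[w_\mp,w_\pm])/(4s)=\mp iht_2^2/(2s)$. Therefore

$$K=\mathrm{Re}\,\frac{t_2^2\,h\sin2\pi\alpha}{2s\,(S^2E^2+C^2s^2)}+O(t_2^4).$$

For $h<t_1$, $s$ is real and we set $E=s$. For $h>t_1$, $s$ is imaginary and we expand in the real quantity $E-s$. The results are

$$Q=\frac{\sin2\pi\alpha}{2R^4}\quad(h<t_1),\qquad Q=-\frac{S^2\sin2\pi\alpha}{R^4}\quad(h>t_1).$$

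*Limits with $t_1=0$ and $t_2>0$.* For $h\ge t_2$, the limiting energy is imaginary or zero. Equation (14) gives $\partial_E\ln\mu=\cos(\pi\alpha)/b-E/(2b^2)$ there. Its real part is $-t_2^2hS^2\sin(2\pi\alpha)/(2R^4)$, so again $Q=-S^2\sin(2\pi\alpha)/R^4$. For $h=0$, expanding $\ln|b(h)/b(-h)|$ gives $Q=-C^2\sin(2\pi\alpha)/R^4$.

All these values are nonzero and have sign $\chi$. This proves Eq. (15), and Proposition 2(b) gives the formula for $\omega$.

Next we show that no component $D$ of $O$ is contained in $\Sigma$. Suppose one is, and take $\chi=1$, the other sign being symmetric. Then $D$ is bounded and lies in the right half-plane. The function $u$ is harmonic on $D$ by Proposition 2(c). It is harmonic near any point of $\overline D$ on the imaginary axis by the domination just established.

Let $u$ attain its maximum over $\overline D$ at $E_1$, so that $u(E_1)>0$. If $\mathrm{Re}E_1>0$, then $E_1\in D$ by Eq. (15). If $\mathrm{Re}E_1=0$, the right half of a small disc around $E_1$ belongs to $D$. On the left half, Eq. (15) gives $u(E)<u(-\bar E)\le u(E_1)$.

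In both cases $E_1$ is a local maximum, so $u$ is a positive constant on $D$. But $D$ has a boundary point with $\mathrm{Re}E>0$, and $u$ vanishes there. This is a contradiction.

By Eq. (15), every localized energy off the axis lies in $O$ or in $-O$. Proposition 2(c) places it on the boundary of a point gap. Under the last hypothesis of the theorem, $E_*$ is real and nonzero, so $\Sigma$ avoids the axis. The equivalence then follows from Proposition 2(b). ∎

In Case II, the first Topo. phase has $h<t_1$ and the second has $h>t_1$. Their chiralities are opposite, so the skin modes with $\mathrm{Re}E>0$ move from one end of the dual chain to the other. In Case III the chirality is the same in both Topo. phases.

## V. CONCLUSION

We have proved that staggered gain and loss opens chiral point gaps in the quasiperiodic SSH chain with a real potential. At equal hoppings, arbitrarily weak gain-loss suffices above the localization threshold of the Hermitian chain, while below that threshold weak gain-loss opens no point gap. For strong dimerization or strong gain-loss, the asymptotic phase boundary is $\lambda R=t_1t_2$. This yields two new re-entrant processes and a reversal of chirality across an exceptional point.

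The results have the following limits. Localized and extended refer to Lyapunov exponents, and we make no claim about individual eigenfunctions. The allowed ranges of small $h$, small $\epsilon$ and $|\alpha-1/2|$ are not quantified. We do not resolve the narrow coexistence windows, nor whether localized energies on the imaginary axis border point gaps. For equal hoppings at the golden mean, our theorems cover weak and strong gain-loss, while the intermediate transitions of Ref. [4] remain numerical.
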